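\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\title{Simpler Proofs for Markov Decision Processes with Low Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\outc}{\mathit{out}}
\newcommand{\inc}{\mathit{in}}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Łącki proved that the maximal end-components and the almost-sure
reachability set of a Markov decision process with $n$ states, $m$ edges and
treewidth $k$ can be found in time $O(n\cdot 2^k\cdot k^{2.38})$, which is linear
for fixed $k$. We give a short proof of the stronger bound $O(n\cdot k^2)$. It
replaces their dynamic programming over subsets of bags by three Boolean
recurrences for ordinary reachability. We also give a short self-contained proof
of their other bounds: $O(m\cdot k\cdot\log n)$ time for both problems, and
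$O(k\cdot\log n)$ amortized time per deletion of a player-1 edge.
\end{abstract}

\section{Introduction}
This paper gives simpler proofs of the results of Chatterjee and
Łącki~\cite{CL13} on probabilistic systems of low treewidth. We first recall the
setting and the existing proofs.

\smallskip\noindent{\bf The model and the problems.}
A \emph{Markov decision process (MDP)} is a directed graph in which the next
vertex is chosen at some vertices by a controller, called player~1, and at the
others at random. Deciding whether player~1 can meet a parity objective with
probability~1 reduces to two graph problems~\cite{CH11}: finding the
\emph{maximal end-components (MECs)}, and finding the \emph{almost-sure
reachability (ASR) set} of a target. A \emph{decremental} algorithm keeps the
answers up to date while edges of player~1 are deleted.

\smallskip\noindent{\bf Previous results.}
Given a tree decomposition of width $k$, both problems are solved
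in~\cite{CL13} in time $O(n\cdot 2^k\cdot k^{2.38})$. This is the central result
of that paper. Its proof runs over a nice tree decomposition, guesses the part
of the solution in each bag, and keeps a partial solution and a transitive
closure for each guess. Soundness and completeness are checked for four types of
nodes, and the scheme is then adapted from ASR to MECs. The same paper obtains
$O(m\cdot k\cdot\log n)$ total time, also under deletions, by calling the data
structure of Łącki~\cite{Lacki13} for strongly connected components (SCCs).

\smallskip\noindent{\bf Our contributions.}
We prove all these bounds from the definitions, with deterministic algorithms.
The ASR set is one MEC of a slightly larger MDP, so there is only one problem to
solve. The classical algorithm for it only needs to be told when an edge stops
lying on a cycle.
\begin{enumerate}
\item We observe that the edges lying on cycles are computed by a \emph{monotone}
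Boolean circuit of size $O(n\cdot k^2)$. Under deletions each gate changes at
most once, so the whole run of the classical algorithm costs no more, up to a
constant factor, than one evaluation. This gives time $O(n\cdot k^2)$
(Theorem~\ref{thm:linear}), with no guessing, partial solutions or nice
decompositions. We are not aware of an earlier bound that is linear in $n$ and
polynomial in $k$.
\item Independently, we prove the $O(m\cdot k\cdot\log n)$ static and
decremental bounds (Theorem~\ref{thm:dec}). This part streamlines the method
of~\cite{Lacki13} and is not a new method: moving subtrees upwards and charging
the work to lost depth are Łącki's ideas. What we remove is the condensed graph
stored at each tree node, the reachability routine run on it, and the recursive
SCC computation that builds the tree. A single rule, using two counters per
vertex, both builds and repairs the structure.
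\end{enumerate}

\smallskip\noindent{\bf Related works.}
The ingredients of the first proof are known, and our contribution is to combine
them. The recurrences are a Boolean form of sparse Gaussian
elimination~\cite{RT78} and of the two sweeps of Planken, de Weerdt and van der
Krogt~\cite{PWK08}; see~\cite{CIPG15} for related computations on bags. The
propagation by counters is the one used for Horn formulas~\cite{DG84}. Closest
in spirit is the work of Italiano et al.~\cite{IKLS17}, who detect edges between
SCCs of a planar graph by maintaining reachability inside and outside the pieces
of a decomposition under monotone updates. Asadi et al.~\cite{ACGMP20} use
elimination for quantitative objectives; on MDPs their running time has the
number of strategy improvements as a factor. For arbitrary MDPs, both of our
problems can be solved in expected near-linear time~\cite{CDHS19} using the
randomized SCC structure of~\cite{BPW19}. That approach does not give linear
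time for fixed~$k$.

\section{Preliminaries}
We define the two problems, reduce them to a question about directed graphs, and
recall tree decompositions. Everything in this section is standard.

\subsection{MEC decomposition and almost-sure reachability}
An MDP $G$ consists of a directed graph $(V,E)$, a partition of $V$ into
player-1 vertices $V_1$ and probabilistic vertices $V_P$, and, for each
$u\in V_P$, a probability distribution whose support is the set of successors
of $u$. The edges leaving $V_1$-vertices are the \emph{player-1 edges}. We put
$n=|V|\ge 2$ and $m=|E|$, and we ignore isolated vertices, so that $n=O(m)$.

A nonempty vertex set is \emph{strongly connected} if the subgraph it induces
is. It is an \emph{end-component} if it also contains all successors of its
probabilistic vertices.\footnote{Single vertices count as strongly connected. If
end-components are required to contain an edge, discard from the output the
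singletons without a loop.} The union of two intersecting end-components is
again one, so the maximal ones, the MECs, are disjoint. The \emph{MEC
decomposition} lists them. The \emph{ASR set} $A$ of a target $U\subseteq V$
consists of the vertices from which player~1 has a strategy that reaches $U$
with probability~1.

We borrow the usual reduction from single-source reachability to SCCs (see,
e.g.,~\cite{CHILP16}). Form $G^s$ from $G$ by giving the vertices of $U$ to
player~1 and adding a new player-1 vertex $s$, with edges $us$ for all $u\in U$
and $sv$ for all $v\in V$.

\begin{lemma}\label{lem:asr}
The MEC of $G^s$ that contains $s$ is $A\cup\{s\}$.
\end{lemma}

The routine proof is in the appendix.

\subsection{The basic algorithm}
Algorithm~\ref{alg:mec} is the classical procedure, also used
in~\cite[Section~4]{CL13}. It works on a copy $G'$ of the graph. An edge of $G'$
is \emph{crossing} if its ends lie in different SCCs of $G'$. When a player-1
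edge is deleted from $G$, we delete it from $G'$ and resume the loop.

\begin{algorithm}
\caption{Finding the MECs of $G$}\label{alg:mec}
\begin{algorithmic}[1]
\State $G':=G$
\While{some $u\in V_P$ has a crossing out-edge in $G'$}
  \State mark $u$ and delete all its out-edges from $G'$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:basic}
Whenever the loop stops, the MECs of $G$ are the SCCs of $G'$ that contain no
marked vertex.
\end{lemma}
\begin{proof}
We claim that no end-component $C$ of $G$ ever contains a marked vertex. As long
as this holds, $C$ keeps all its edges in $G'$ and so lies in one SCC. Then no
vertex of $C\cap V_P$ has a crossing out-edge, and the next marked vertex is
outside $C$. Deleting a player-1 edge creates no new end-component, so it
preserves the claim too.

Marked vertices are singleton SCCs. Hence every end-component lies in an SCC
without marked vertices. When the loop stops, each such SCC is itself an
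end-component: its probabilistic vertices still have all their out-edges, and
none of these is crossing. \qed
\end{proof}

A crossing edge stays crossing until it is deleted. So all we need is a
structure that \emph{reports} the initial crossing edges and, after each
deletion, the new ones. With the reported edges kept in a queue, the rest of
Algorithm~\ref{alg:mec} takes $O(m)$ time in total.

\subsection{Tree decomposition of graphs}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$,
called \emph{bags}. The two ends of each edge must share a bag, and the nodes
whose bags contain a given vertex must form a nonempty subtree. The \emph{width}
is the largest bag size minus one, and the \emph{treewidth} is the least
possible width. As in~\cite{CL13}, a decomposition of width $k\ge1$ is given. We
take it to have $O(n)$ nodes, since adjacent nodes with nested bags can be
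merged.

Adding $s$ to all bags gives a decomposition of $G^s$ of width $k+1$. Also,
$G^s$ has $O(m)$ edges, and every player-1 edge of $G$ is a player-1 edge of
$G^s$. By Lemma~\ref{lem:asr}, it is therefore enough to prove each bound for
MECs.

Call two distinct vertices \emph{close} if they share a bag. Given a linear
order on $V$, let $N(v)$ be the set of vertices $w>v$ that are close to $v$.

\begin{lemma}\label{lem:order}
In $O(n\cdot k)$ time one can find an order, together with its sets $N(v)$, such
that each $N(v)\cup\{v\}$ is contained in a bag. In particular, $|N(v)|\le k$
and $m=O(n\cdot k)$.
\end{lemma}
\begin{proof}
Root the tree, let $t_v$ be the highest node whose bag contains $v$, and order
the vertices by nonincreasing depth of $t_v$. Suppose that $v<w$ both occur at a
node $t$. Then $t_v$ lies on the path from $t$ up to $t_w$, so its bag contains
$w$. Thus $N(v)$ consists of the vertices larger than $v$ in the bag of $t_v$.
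\qed
\end{proof}

\section{A Linear-Time Algorithm for MDPs with Constant Treewidth}
In this section we report crossing edges in $O(n\cdot k^2)$ total time. Fix the
order of Lemma~\ref{lem:order}.

\subsection{Recurrences for reachability}
A path between distinct vertices is \emph{low} if each inner vertex is smaller
than both ends. For close vertices $u,w$, define the truth values
\begin{align*}
L(u,w) &= [\,G' \text{ has a low path from $u$ to $w$}\,],\\
R(u,w) &= [\,G' \text{ has a path from $u$ to $w$}\,],
\end{align*}
and let $R(w,w)$ be true. An edge $uw$ is crossing exactly when $R(w,u)$ is
false.

\begin{lemma}\label{lem:rec}
For all close $u,w$,
\begin{equation}\label{eq:low}
L(u,w)=[\,uw\in E(G')\,]\ \vee \bigvee_{v:\ u,w\in N(v)}
        \bigl(L(u,v)\wedge L(v,w)\bigr).
\end{equation}
For all $v$ and all $w\in N(v)$,
\begin{align}
R(v,w)&=\bigvee_{x\in N(v)}\bigl(L(v,x)\wedge R(x,w)\bigr),\label{eq:up}\\
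R(w,v)&=\bigvee_{x\in N(v)}\bigl(R(w,x)\wedge L(x,v)\bigr).\label{eq:down}
\end{align}
\end{lemma}
\begin{proof}
All terms are defined, because $N(v)\cup\{v\}$ lies in a bag. Each right-hand
side implies its left-hand side by concatenation of paths. For the converses we
may consider simple paths only.

A low path from $u$ to $w$ is either an edge, or it splits at its largest inner
vertex $v$ into two shorter low paths. By induction on the length, its ends are
close: this is clear for an edge, and otherwise the two halves give
$u,w\in N(v)$. The same splitting proves~\eqref{eq:low}.

On a path from $v$ to $w>v$, let $x$ be the first vertex larger than $v$. The
part from $v$ to $x$ is low, so $x\in N(v)$. This proves~\eqref{eq:up}.
Reversing all edges gives~\eqref{eq:down}. \qed
\end{proof}

\subsection{Reporting the crossing edges}
Read \eqref{eq:low}--\eqref{eq:down} as a circuit of AND and OR gates with
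inputs $[\,uw\in E(G')\,]$. The circuit is acyclic: we can evaluate the values
$L$ in increasing order of their smaller argument, and then the values $R$ in
decreasing order of their smaller argument.

Evaluate the circuit once, and store at each OR gate the number of its true
inputs. To delete an edge, set its input to false and pass the change along the
wires. A true AND gate turns false when one of its inputs does, and an OR gate
turns false when its counter reaches zero. Report an edge $uw$ as soon as
$R(w,u)$ is false. Loops are never crossing and are ignored.

\smallskip\noindent{\em Running time analysis.}
There are $O(n\cdot k)$ close pairs, and each vertex $v$ contributes at most
$k^2$ conjunctions to each of \eqref{eq:low}--\eqref{eq:down}. So the circuit
has $O(n\cdot k^2)$ gates and wires. It is built within the same time if the
gates of each pair are stored with its smaller vertex: one scan of the list
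$N(u)$ for each $u\in N(v)\cup\{v\}$ locates all pairs needed for $v$, and one
scan locates the pair of a given edge.

No gate ever turns from false to true. Hence, over all deletions, each wire is
used at most once, and Algorithm~\ref{alg:mec} takes $O(n\cdot k^2)$ time. By
Lemma~\ref{lem:basic}, one linear-time SCC computation~\cite{Tarjan72} on the
final graph $G'$ then lists the MECs. We have proved the following.

\begin{theorem}\label{thm:linear}
For an MDP with $n$ vertices, given with a tree decomposition of width $k$, time
$O(n\cdot k^2)$ suffices to compute the MEC decomposition and the ASR set.
\end{theorem}

\section{Static and Decremental Algorithms for Arbitrary Treewidth}
We now report crossing edges in $O(m\cdot k\cdot\log n)$ total time, while
keeping the SCCs explicitly. The structure is a reduced form of Łącki's
SCC-tree~\cite{Lacki13}.

\subsection{Lifting subtrees}
For a rooted forest on $V$, let $D(v)$ be the set of descendants of $v$. Every
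vertex counts as its own descendant and ancestor. The forest is a
\emph{hierarchy} if every strongly connected set $S$ of $G'$ has a vertex
$v\in S$ with $S\subseteq D(v)$. Deleting edges preserves this property. We
start from the usual balanced construction (cf.~\cite{BGHK95}).

\begin{lemma}\label{lem:init}
A hierarchy of depth $O(k\cdot\log n)$ can be built in
$O(n\cdot k\cdot\log n)$ time.
\end{lemma}
\begin{proof}
Remove from the decomposition a node that leaves components with at most half of
the nodes each. Arrange its bag $B$ in a chain, and erase $B$ from the other
bags. Recursively build a forest for each component, and attach the roots below
the bottom of the chain (if $B$ is empty, they remain roots). There are
$O(\log n)$ levels of recursion. Each takes $O(n\cdot k)$ time and adds at most
$k+1$ to the depth.

Each vertex outside $B$ occurs in exactly one component, and no edge joins
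vertices of different components. So a strongly connected set that avoids $B$
lies in one component, where induction applies. For a set that meets $B$, take
$v$ to be its highest vertex on the chain. \qed
\end{proof}

A vertex $c$ with parent $v$ is \emph{loose} if $G'$ has no edge from $D(c)$ to
$D(v)\setminus D(c)$, or has no edge from $D(v)\setminus D(c)$ to $D(c)$. To
\emph{lift} $c$ is to attach it, with its subtree, to the parent of $v$, or to
make it a root if $v$ is a root. The algorithm has one rule: \emph{at the start
and after each deletion, lift loose vertices until none is left.}

\begin{lemma}\label{lem:lift}
Lifting a loose vertex of a hierarchy yields a hierarchy. In a hierarchy without
loose vertices, the vertex sets of the trees are the SCCs of $G'$.
\end{lemma}
\begin{proof}
Let $c$ be a loose child of $v$. The lift changes only one set of descendants:
$D(v)$ loses $D(c)$. A strongly connected set $S$ with $v\in S\subseteq D(v)$
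avoids $D(c)$, since otherwise it would supply edges in both directions between
$D(c)$ and $D(v)\setminus D(c)$. This proves the first claim.

In a hierarchy each SCC lies within one tree. It remains to show, by induction
from the leaves, that each $D(v)$ is strongly connected when no vertex is loose.
Let $S$ be a source or sink SCC of the subgraph induced by $D(v)$. If
$v\notin S$, the hierarchy property gives $S\subseteq D(c)$ for a child $c$ of
$v$. As $D(c)$ is strongly connected, $S=D(c)$, and then $c$ is loose. So every
source and every sink SCC contains $v$, and $D(v)$ is strongly connected. \qed
\end{proof}

\subsection{Finding the loose vertices}
Let $h(x,y)$ be the highest ancestor of $x$ that is not an ancestor of $y$, if
there is one. Each edge $xy$ stores $h(x,y)$ and $h(y,x)$. Each vertex $c$
stores the number $\outc(c)$ of edges $xy$ with $h(x,y)=c$, and the number
$\inc(c)$ of edges $yx$ with $h(x,y)=c$. If $c$ has parent $v$, then $h(x,y)=c$
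means that $x\in D(c)$ and $y\in D(v)\setminus D(c)$. So a non-root vertex is
loose exactly when one of its two counters is zero.

\begin{lemma}\label{lem:update}
Lifting a child $c$ of $v$ changes $h$ only as follows, where $x\in D(c)$ and
the conditions refer to the values before the lift:
\begin{enumerate}
\item if $h(x,y)=c$, then $h(y,x)$ becomes $v$;
\item if $h(x,y)=v$, then $h(x,y)$ becomes $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lift just erases $v$ from the ancestor lists of the vertices in $D(c)$. So
only pairs with $x\in D(c)$ and $y\notin D(c)$ are affected. If $y\in D(v)$,
that is, if $h(x,y)=c$, then $v$ stops being a common ancestor and the vertices
above it remain common ancestors. This is the first change. If $y\notin D(v)$,
then erasing $v$ matters only when $h(x,y)=v$, and $c$ takes its place. \qed
\end{proof}

To perform a lift, scan the vertices of $D(c)$ and their incident edges, apply
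Lemma~\ref{lem:update}, and adjust the counters. Each vertex also stores the
root of its tree. If $c$ becomes a root, the same scan updates these labels and
reports the edges that fall under the first case of Lemma~\ref{lem:update},
which are exactly those that newly join different trees. Any edges between
different trees of the initial forest are reported at the start. By
Lemma~\ref{lem:lift}, once no vertex is loose, the edges of $G'$ reported so far
are exactly the crossing ones.

\smallskip\noindent{\em Running time analysis.}
Let $d=O(k\cdot\log n)$ be the initial depth. Walking up the forest initializes
all stored values in $O(m\cdot d)$ time. A deletion decrements at most two
counters. The list of loose vertices is updated in constant time per lift or
counter change. Lifting $c$ costs $O(1+\deg x)$ for each $x\in D(c)$, and each
such $x$ loses an ancestor. No vertex ever gains an ancestor, so all lifts
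together cost $O(m\cdot d)$.

By Lemmas~\ref{lem:basic} and~\ref{lem:lift}, the MECs are the trees without a
marked vertex. In the run on $G^s$, the set $A\cup\{s\}$ is the tree containing
$s$. The root labels thus identify the MEC of a vertex, and decide membership in
$A$, in constant time.

\begin{theorem}\label{thm:dec}
For an MDP with $n$ vertices and $m$ edges, given with a tree decomposition of
width $k$, total time $O(m\cdot k\cdot\log n)$ suffices to compute the MEC
decomposition and the ASR set and to maintain them under any sequence of
player-1 edge deletions. Over $\Omega(m)$ deletions, the amortized time per
deletion is $O(k\cdot\log n)$.
\end{theorem}

\noindent{\em Concluding remarks.}
Theorems~\ref{thm:linear} and~\ref{thm:dec} imply all the bounds for MDPs proved
in~\cite{CL13}. The circuit also gives a decremental result. In $G^s$ the vertex
$s$ is close to every other vertex and its out-edges are never deleted, so
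whenever the loop stops we have $A=\{v\in V: R(v,s)\}$. Hence the ASR set can be
maintained in $O(n\cdot k^2)$ total time. For fixed $k$ and $\Omega(m)$
deletions, this is constant amortized time.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:asr}}
The set $\{s\}$ is an end-component of $G^s$, so $s$ lies in a unique MEC $M$.

Clearly $U\subseteq A$. Let $v\in A\setminus U$, and fix a strategy that reaches
$U$ from $v$ with probability~1. Every vertex visited with positive probability
before $U$ is reached belongs to $A$, since otherwise the strategy would fail
with positive probability. So $v$ has a path to $U$ inside $A$, and if
$v\in V_P$ then all its successors are in $A$. With the edges at $s$, the set
$A\cup\{s\}$ is therefore an end-component of $G^s$, and
$A\cup\{s\}\subseteq M$.

Conversely, $s$ is entered only from $U$, so every vertex of $M\setminus\{s\}$
has a path to $U$ inside $M\setminus\{s\}$. Let player~1 always move along a
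shortest such path. Until it reaches $U$, the play in $G$ stays in
$M\setminus\{s\}$. From each vertex of this set it reaches $U$ within $n$ steps
with probability at least $p^n$, where $p$ is the least positive transition
probability ($p=1$ if $V_P$ is empty). So it reaches $U$ with probability~1, and
$M\setminus\{s\}\subseteq A$. \qed

\end{document}
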